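\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=25mm, top=25mm, bottom=25mm, right=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{clm}{Claim}

\begin{document}
\title{Degree-truncated DP-colourability of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is degree-truncated DP-$k$-colourable if it can be coloured from every cover that gives each vertex $v$ at least $\min\{k,d_G(v)\}$ colours. Zhou, Zhu and Zhu proved that $3$-connected non-complete planar graphs have this property for $k=16$. They also proved that, in a minor closed family not containing $K_{s,t}$, one constant $k$ works for all $s$-connected graphs other than GDP-trees. We give a short proof of both theorems. We contract the connected components formed by the vertices of small degree, and orient the resulting bipartite graph. The orientation tells each vertex of large degree which few colours to discard, and then any colouring of these vertices extends to the whole graph. In the planar case the orientation comes from two forests, and no embedding is used. A brief additional argument lowers $16$ to $13$.
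\end{abstract}

\section{Introduction}

All graphs are finite and simple. For $f:V(G)\to\mathbb{N}$, a graph $G$ is {\em $f$-choosable} if it can be properly coloured from any lists $L(v)$ with $|L(v)|\ge f(v)$. It is {\em degree-truncated $k$-choosable} if this holds for $f(v)=\min\{k,d_G(v)\}$. We work with the more general notion of DP-colouring, due to Dvo\v{r}\'{a}k and Postle \cite{DP}.

\begin{definition}
A {\em cover} $(L,M)$ of $G$ consists of pairwise disjoint sets $L(v)$ of colours, one for each vertex $v$, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. An {\em $(L,M)$-colouring} selects a colour from each $L(v)$ so that no two selected colours are matched. We say $G$ is {\em DP-$f$-colourable} if such a colouring exists whenever $|L(v)|\ge f(v)$ for all $v$. For $f(v)=\min\{k,d_G(v)\}$, we then say $G$ is {\em degree-truncated DP-$k$-colourable}.
\end{definition}

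List colouring is the case in which equal colours are matched, so DP-$f$-colourable graphs are $f$-choosable. A {\em GDP-tree} is a connected graph all of whose blocks are cycles or complete graphs. If the cycles are all odd, it is a {\em Gallai-tree}. A connected graph that is not a Gallai-tree is $d_G$-choosable \cite{ERT}. The DP-analogue is the following.

\begin{theorem}[\cite{BKP}]\label{thm-degree}
If a connected graph $G$ is not a GDP-tree, then it is DP-$d_G$-colourable.
\end{theorem}

The study of truncated lists began with a question of Richter (see \cite{Hutchinson}): are $3$-connected non-complete planar graphs degree-truncated $6$-choosable? Zhou, Zhu and Zhu \cite{ZZZ} showed by an example that even $7$ is too small. They also established the following two upper bounds, which are the subject of this paper.

\begin{theorem}[\cite{ZZZ}]\label{thm-planar}
If $G$ is a $3$-connected planar graph and is not complete, then $G$ is degree-truncated DP-$16$-colourable.
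\end{theorem}

\begin{theorem}[\cite{ZZZ}]\label{thm-minor}
Assume $\mathcal{G}$ is a minor closed family of graphs and $K_{s,t}\notin\mathcal{G}$. Then there is an integer $k$ such that each $s$-connected graph in $\mathcal{G}$ is either a GDP-tree or degree-truncated DP-$k$-colourable.
\end{theorem}

Every proper minor closed family misses some $K_{s,t}$, and the strongest case is that of the least possible $s$. By Euler's formula, the graphs embeddable in a fixed surface miss $K_{3,t}$ for large $t$. As $3$-connected GDP-trees are complete, Theorem \ref{thm-minor} applies to the $3$-connected non-complete graphs on any fixed surface.

For list colouring of planar graphs, Jiang, Xu, Xu and Zhu \cite{JXXZ} replaced $16$ by $12$, with an argument that does not extend to DP-colouring. According to \cite{Zhou}, later work has narrowed the optimal value for lists to $10$ or $11$. For DP-colouring, the best bound known to us is $15$, obtained in \cite{ZZZ2} by means of arc-weighted acyclic orientations.

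The planar proofs in \cite{ZZZ,JXXZ,ZZZ2} work with the faces of the plane subgraph induced by the vertices of large degree. In \cite{ZZZ}, edges are first added to the embedding, and a lemma on vertex--face incidences is proved by induction. Vertices of small and large degree are then coloured in an interleaved order, and the analysis depends on which vertices share a face. Our proof needs none of these steps. An orientation of a bipartite minor of $G$, read off from two forests, takes the place of the incidence lemma. Two applications of the non-planarity of $K_{3,3}$ and $K_5$ take the place of the analysis of faces. The same colouring lemma serves for Theorem \ref{thm-minor}.

Several ideas are inherited. The division of the vertices by degree, the notion of a protector, the allowance of two exceptional neighbours for each component, and the use of leaf blocks come from \cite{ZZZ}. Shrinking one list and deleting its partners from another list, before anything is coloured, is the arc-deletion operation of \cite{ZZZ2}. The counting in Lemma \ref{lem-sparse} is a known argument; see \cite{OOW}.

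Section \ref{sec-protect} contains the colouring lemma, and Sections \ref{sec-planar} and \ref{sec-minor} prove Theorems \ref{thm-planar} and \ref{thm-minor}. Section \ref{sec-13}, which is not needed for these proofs, gives the following improvement.

\begin{theorem}\label{thm-13}
Theorem \ref{thm-planar} holds with $13$ in place of $16$.
\end{theorem}

\section{Protectors and costs}\label{sec-protect}

Assume $G$ is a connected graph and $(L,M)$ is a cover with $|L(v)|\ge\min\{k,d_G(v)\}$ for every vertex $v$. A colouring always means an $(L,M)$-colouring of an induced subgraph. Let $V_1$ be the set of vertices of degree less than $k$, and let $V_2=V(G)-V_1$. If $V_2=\emptyset$, then Theorem \ref{thm-degree} settles each of Theorems \ref{thm-planar}--\ref{thm-13}. So we assume throughout that $V_2\neq\emptyset$.

Let $\mathcal{Q}$ be the set of connected components of $G[V_1]$. We identify each of them with its vertex set. Let $H$ be the bipartite graph with parts $\mathcal{Q}$ and $V_2$ in which $Q$ is adjacent to $v$ if $v$ has a neighbour in $Q$. Then $H$ is a minor of $G$.

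\begin{definition}
Assume $H$ is oriented and $Q\in\mathcal{Q}$. The in-neighbours of $Q$ are its {\em protectors}, and the set of its out-neighbours is denoted by $A_Q$. A vertex $u\in Q$ is {\em exposed} if it is adjacent to a protector of $Q$. Its {\em cost} is then $1+|N_G(u)\cap(Q\cup A_Q)|$.
\end{definition}

We use greedy colouring in the following form. Assume some vertices are coloured, $X\subseteq V_1$ is a connected set of uncoloured vertices, and $u\in X$. Then the colouring extends to $X-u$. Indeed, take the vertices in order of non-increasing distance from $u$ in $G[X]$. Each vertex $x\neq u$ has an uncoloured neighbour when its turn comes, and $|L(x)|\ge d_G(x)$.

\begin{lem}\label{lem-colour}
Assume $H$ is oriented so that each vertex of $V_2$ has out-degree at most $p$, and each GDP-tree in $\mathcal{Q}$ has an exposed vertex of cost at most $c$. If $G[V_2]$ is DP-$(k-pc)$-colourable, then $G$ is $(L,M)$-colourable.
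\end{lem}

\begin{proof}
Let $Q\in\mathcal{Q}$ be a GDP-tree, and let $u\in Q$ be an exposed vertex of cost at most $c$. As $u$ has a neighbour outside $Q\cup A_Q$, its cost is at most $d_G(u)\le |L(u)|$. Choose $C_Q\subseteq L(u)$ with size equal to the cost of $u$. Then the following holds.
\begin{itemize}
\item[$(*)$] A colouring of $G[V_2]$ extends to $Q$, provided that no protector of $Q$ has a colour matched to a colour in $C_Q$.
\end{itemize}
To see this, colour $Q-u$ greedily. Only the neighbours of $u$ in $Q\cup A_Q$ can block colours of $C_Q$, and there are fewer than $|C_Q|$ of them. So a colour is left for $u$.

Now, for each GDP-tree $Q\in\mathcal{Q}$, delete all colours matched to $C_Q$ from the lists of the protectors of $Q$. Since $C_Q$ lies in a single list, each protector loses at most $c$ colours for $Q$. Hence each vertex of $V_2$ keeps at least $k-pc$ colours, and we can colour $G[V_2]$ from these. This colouring extends to each GDP-tree in $\mathcal{Q}$ by $(*)$. It extends to every other $Q\in\mathcal{Q}$ by Theorem \ref{thm-degree}, because each $x\in Q$ has at least $d_Q(x)$ unblocked colours. No edge joins two members of $\mathcal{Q}$, so these extensions together colour $G$.
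\end{proof}

We look for cheap exposed vertices in leaf blocks. A {\em leaf block} of $Q$ is a block $B$ containing at most one cut-vertex of $Q$. Let $U(B)$ be the set of vertices of $B$ that are not cut-vertices of $Q$. This set is non-empty and connected.

\begin{lem}\label{lem-leaf}
Assume $G$ is $s$-connected, $|A_Q|\le s-1$, and $B\neq Q$ is a leaf block of $Q$. If no vertex of $U(B)$ is exposed, then $|A_Q|=s-1$ and every vertex of $A_Q$ has a neighbour in $U(B)$.
\end{lem}

\begin{proof}
Let $w$ be the cut-vertex of $Q$ in $B$. The neighbours of $U(B)$ outside $U(B)$ all lie in $A_Q\cup\{w\}$. They separate $U(B)$ from $Q-V(B)$, so there are at least $s$ of them.
\end{proof}

\section{Proof of Theorem \ref{thm-planar}}\label{sec-planar}

\begin{lem}\label{lem-forests}
Assume $J$ is a connected bipartite planar graph and $r\in V(J)$. Then $J$ has an orientation in which all out-degrees are at most $2$, the out-degree of $r$ is $0$, and for every arc $(x,y)$ there is a path from $y$ to $r$ in $J-x$.
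\end{lem}

\begin{proof}
By Euler's formula, a subgraph of $J$ with $n\ge1$ vertices has at most $2n-2$ edges. By the theorem of Nash-Williams \cite{NW}, every graph with this property is the edge-disjoint union of two forests. In each tree $T$ of either forest, choose a vertex $z_T$ whose distance from $r$ in $J$ is smallest, and direct $T$ towards $z_T$. All out-degrees are at most $2$, and that of $r$ is $0$.

Let $(x,y)$ be an arc of $T$. The directed path in $T$ from $y$ to $z_T$ avoids $x$. A shortest path in $J$ from $z_T$ to $r$ also avoids $x$, since it meets $T$ only in $z_T$.
\end{proof}

Let $k=16$, and assume $G$ is a counterexample to Theorem \ref{thm-planar} with the fewest vertices. Let $(L,M)$ be a cover as in Section \ref{sec-protect} for which $G$ has no colouring. Apply Lemma \ref{lem-forests} to each component of $H$ that has an edge, choosing $r$ in $\mathcal{Q}$. Planar graphs are $5$-degenerate, so $G[V_2]$ is DP-$6$-colourable. As $16-2\cdot5=6$, Lemma \ref{lem-colour} gives a contradiction once we show that every GDP-tree in $\mathcal{Q}$ has an exposed vertex of cost at most $5$.

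Fix a GDP-tree $Q\in\mathcal{Q}$, and write $A=A_Q$, so that $|A|\le2$. If $A\neq\emptyset$, then $Q\neq r$, and $A$ and $r$ lie in one component of $H-Q$. This has two consequences when $A\neq\emptyset$.
\begin{itemize}
\item[(A1)] $Q$ is not the only member of $\mathcal{Q}$.
\item[(A2)] $G-Q$ contains a path $P$ whose set of ends is $A$. If $|A|=2$, then $P$ has an inner vertex.
\end{itemize}
For (A2), let $P$ be a single vertex if $|A|=1$. Otherwise, join the two vertices of $A$ by a path in the bipartite graph $H-Q$, and replace each member of $\mathcal{Q}$ on it by a path inside that member.

By planarity, each block of $Q$ is $K_1$, $K_2$, $K_4$ or a cycle. A {\em non-cut vertex} is a vertex of $Q$ that is not a cut-vertex of $Q$. It lies in only one block, so it has at most three neighbours in $Q$, and has three only if that block is $K_4$.

\begin{clm}\label{clm-high}
Every non-cut vertex has a neighbour in $V_2$.
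\end{clm}

\begin{proof}
Assume a non-cut vertex $w$ has none. As $d_G(w)\ge3$, its neighbourhood is a triangle in $Q$. Any path through $w$ can be shortened to avoid $w$, and $G-w$ has at least $k\ge5$ vertices. So $G-w$ is $3$-connected and non-complete. Colour $w$, and delete the colours matched to its colour. Each neighbour $x$ of $w$ lies in $V_1$, so it keeps at least $d_{G-w}(x)$ colours. By minimality, the colouring extends to $G$, a contradiction.
\end{proof}

\begin{clm}\label{clm-exposed}
For some leaf block $B$ of $Q$, the set $U(B)$ contains an exposed vertex.
\end{clm}

\begin{proof}
Assume not. If $Q$ is a single block, then $Q$ has no protector. Hence $A\neq\emptyset$, and by (A1), $A$ separates $Q$ from another member of $\mathcal{Q}$. This contradicts $3$-connectivity.

So $Q$ has two leaf blocks $B_1,B_2$. Let $U_i=U(B_i)$. By Lemma \ref{lem-leaf}, $A=\{v_1,v_2\}$ has two vertices, and each has neighbours in both $U_1$ and $U_2$. Let $U_3$ be the set of inner vertices of $P$. Since $G-A$ is connected, it contains a shortest path $R$ from $Q$ to $U_3$. The first vertex of $R$ is exposed, so it lies in the connected set $Q-U_1-U_2$. Therefore
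\[
W=(Q-U_1-U_2)\cup(V(R)-U_3)
\]
is connected and has neighbours in each of $U_1,U_2,U_3$. Now $U_1,U_2,U_3$ and $\{v_1\},\{v_2\},W$ are the branch sets of a $K_{3,3}$-minor, a contradiction.
\end{proof}

\begin{clm}\label{clm-K4}
If every non-cut vertex has a neighbour in $A$, then no block of $Q$ is $K_4$.
\end{clm}

\begin{proof}
Assume a block $K$ is $K_4$. Deleting the edges of $K$ splits $Q$ into four components, each containing one vertex of $K$. In each component, a vertex farthest from $K$ is a non-cut vertex of $Q$, and hence has a neighbour in $A$. So these four components and $P$ are the branch sets of a $K_5$-minor, a contradiction.
\end{proof}

If some non-cut vertex has no neighbour in $A$, then it is exposed by Claim \ref{clm-high}, and its cost is at most $1+3=4$. Otherwise Claim \ref{clm-K4} applies. The exposed vertex given by Claim \ref{clm-exposed} then has at most two neighbours in $Q$ and at most two in $A$, so its cost is at most $5$. Theorem \ref{thm-planar} follows. \qed

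\section{Proof of Theorem \ref{thm-minor}}\label{sec-minor}

Mader \cite{Mader} proved that the graphs excluding a fixed minor have bounded average degree. So there is an integer $d\ge1$ such that all graphs in $\mathcal{G}$ are $d$-degenerate. An $n$-vertex graph in $\mathcal{G}$ therefore has at most $dn$ edges and at most $2^dn$ non-empty cliques, and it is DP-$(d+1)$-colourable. Let
\[
p=d(1+d+2^dt),\qquad c=dt+s,\qquad k=pc+d+1.
\]

\begin{lem}\label{lem-sparse}
Every bipartite graph $J\in\mathcal{G}$ with parts $X,Y$ has an orientation with out-degrees at most $s-1$ in $X$ and at most $p$ in $Y$.
\end{lem}

\begin{proof}
Hakimi's theorem \cite{Hakimi}, a consequence of Hall's theorem, says that a graph has an orientation with $d^+(v)\le f(v)$ for all $v$ if every vertex set $S$ spans at most $\sum_{v\in S}f(v)$ edges. As $\mathcal{G}$ is closed under subgraphs, it suffices to prove that
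\[
|E(J)|\le(s-1)|X|+p|Y|.
\]
By deleting vertices of $X$, we may assume that they all have degree at least $s$.

Build a graph $F$ on $Y$, starting with no edges. Consider the vertices $x\in X$ in turn. If $x$ has two neighbours that are not yet adjacent in $F$, then join one such pair and call $x$ {\em used}. The graph $F$ is a minor of $J$, so at most $d|Y|$ vertices are used. The neighbourhood of an unused vertex contains an $s$-clique of $F$. There are at most $2^d|Y|$ such cliques, and each has fewer than $t$ common neighbours in $X$, since $K_{s,t}\notin\mathcal{G}$. Thus $|X|\le(d+2^dt)|Y|$, and $|E(J)|\le d(|X|+|Y|)\le p|Y|$.
\end{proof}

Assume $G\in\mathcal{G}$ is $s$-connected, and use the notation of Section \ref{sec-protect}. If $|\mathcal{Q}|=1$, then direct every edge of $H$ towards $\mathcal{Q}$. Otherwise, orient $H$ by Lemma \ref{lem-sparse} with $X=\mathcal{Q}$ and $Y=V_2$. In the latter case, the neighbours of each $Q\in\mathcal{Q}$ form a separating set of $G$, so there are at least $s$ of them. In both cases, every $Q\in\mathcal{Q}$ has a protector and satisfies $|A_Q|\le s-1$, and the out-degrees in $V_2$ are at most $p$.

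Let $Q\in\mathcal{Q}$ be a GDP-tree. Its blocks are regular graphs in $\mathcal{G}$, so their degrees are at most $d$. Choose an exposed vertex $u\in Q$ with $d_Q(u)$ minimum, and assume that $d_Q(u)>dt$. Then $u$ lies in more than $t$ blocks, so $Q$ has more than $t$ leaf blocks. Let $B_1,\ldots,B_t$ be $t$ of them. The vertices of $U(B_i)$ have degree at most $d$ in $Q$, so they are not exposed. By Lemma \ref{lem-leaf}, $A_Q$ has $s-1$ vertices, each with a neighbour in every $U(B_i)$. These vertices and the connected set $Q-\bigcup_iU(B_i)$ form one side of a $K_{s,t}$-minor whose other side is $U(B_1),\ldots,U(B_t)$. This is a contradiction.

Hence $d_Q(u)\le dt$, and the cost of $u$ is at most $1+dt+(s-1)=c$. By Lemma \ref{lem-colour}, $G$ is $(L,M)$-colourable. \qed

\medskip
The hypothesis that $G$ is not a GDP-tree was needed only when $V_2=\emptyset$. Using \cite{ERT} in that case, we also obtain the list version in \cite{ZZZ}: every $s$-connected graph in $\mathcal{G}$ that is not a Gallai-tree is degree-truncated $k$-choosable.

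\section{Proof of Theorem \ref{thm-13}}\label{sec-13}

Repeat the set-up of Section \ref{sec-planar} with $k=13$. Claims \ref{clm-high}--\ref{clm-K4} and their proofs are unchanged. Every planar graph is DP-$5$-colourable, as observed in \cite{DP} by following Thomassen's proof \cite{Thomassen}, and $13-2\cdot4=5$. By the last paragraph of the proof of Lemma \ref{lem-colour}, it suffices to find, for each GDP-tree $Q\in\mathcal{Q}$, a set $C_Q$ of at most four colours from one list that satisfies $(*)$.

We may therefore assume that no exposed vertex of $Q$ has cost at most $4$. Then, as at the end of Section \ref{sec-planar}, every non-cut vertex has a neighbour in $A$, and no block of $Q$ is $K_4$. Let $u\in U(B)$ be the exposed vertex given by Claim \ref{clm-exposed}. Its cost is $5$, so $B$ is a cycle, $A=\{v_1,v_2\}$ has two vertices, and $u$ is adjacent to both. Moreover, a non-cut vertex with only one neighbour in $A$ is not exposed, and hence has degree $3$ in $G$.

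\begin{clm}
Some neighbour $b\in U(B)$ of $u$ has only one neighbour in $A$.
\end{clm}

\begin{proof}
Let $u'\in U(B)$ be a neighbour of $u$. We may assume that $u'$ is adjacent to both $v_1$ and $v_2$. The set $Q'=Q-\{u,u'\}$ is connected and contains neighbours of $u$ and of $u'$. If both $v_1$ and $v_2$ had neighbours in $Q'$, then $\{u\},\{u'\},Q',\{v_1\},P-v_1$ would be the branch sets of a $K_5$-minor. So one of them, say $v_2$, has no neighbour in $Q'$. Any other leaf block $B'$ of $Q$ would have $U(B')\subseteq Q'$. Then $U(B')$ would contain no neighbour of $v_2$ and no exposed vertex, contrary to Lemma \ref{lem-leaf}. Thus $Q=B$, and we take for $b$ the neighbour of $u$ in $Q'$.
\end{proof}

Assume $b$ is adjacent to $v_1$. As $d_G(b)=3$, we may assume that $|L(b)|=3$. Since $|L(u)|\ge5$, there are two colours $\alpha_1,\alpha_2\in L(u)$ that are not matched to any colour of $L(b)$. Let $S$ be the set of colours of $L(v_1)$ matched to $\alpha_1$ or $\alpha_2$. As $|S|\le2$, some $\beta\in L(b)$ is not matched to any colour of $S$. Let $C_Q$ be a $4$-subset of $L(u)$ that contains $\alpha_1,\alpha_2$ and contains no colour matched to $\beta$.

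Let $\phi$ be a colouring of $G[V_2]$ as in $(*)$.
\begin{itemize}
\item If $\phi(v_1)\notin S$, then only $v_2$ can block $\alpha_1$ or $\alpha_2$, so we can give $u$ one of these colours. Colour the connected set $Q-u$ greedily, leaving $b$ to the end. As $u$ blocks none of the three colours of $b$, a colour remains for $b$.
\item If $\phi(v_1)\in S$, then give $b$ the colour $\beta$. Colour the connected set $Q-b$ greedily, leaving $u$ to the end. Only $v_1$, $v_2$ and the other neighbour of $u$ in $Q$ can block colours of $C_Q$, so a colour remains for $u$.
\end{itemize}
Thus $C_Q$ satisfies $(*)$, and Theorem \ref{thm-13} follows. \qed

\end{document}
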